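\documentclass[12pt]{article}
\usepackage{amsmath}
\title{Beyond the Leading Quantum Correction\\ to the Newtonian Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
I calculate the entire long range part of the one loop gravitational
potential between two spinless particles, for arbitrary masses and energy.
Its spectral function is found in closed form, and generates the order $G^2$
potential to all orders in $\hbar$. After the known $G^2\hbar/r^3$ term there
are two more, of order $G^2\hbar^2/r^4$ and $G^2\hbar^3/r^5$, before any
unknown parameter enters, and I give their coefficients. As an application, I
obtain the levels of a gravitationally bound pair with nonzero angular
momentum through order $(Gm_1m_2/\hbar c)^6$, for any mass ratio.
\end{abstract}

The potential between two slowly moving masses, when it is defined from their
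scattering amplitude, begins with the terms
\begin{equation}
V(r)=-\frac{Gm_1m_2}{r}\left[1+3\,\frac{G(m_1+m_2)}{rc^2}
+\frac{41}{10\pi}\,\frac{G\hbar}{r^2c^3}+\ldots\right].
\label{known}
\end{equation}
It was Donoghue who recognized that the term linear in $\hbar$ follows from
the low energy limit of gravity alone, and who first considered its one
particle reducible part \cite{Don}. The coefficient in Eq.~(\ref{known}) comes
from the full set of one loop diagrams \cite{BDH}. The subject of this paper
is the rest of the one loop series.

Eq.~(\ref{known}) has been confirmed by unitarity methods \cite{BDV,Hol}, and
extended to particles with spin \cite{HR}. The order $G^2\hbar$ term is also
known at all velocities, both in the amplitude \cite{eik} and, very recently,
as a potential for bound states \cite{JPS}. All of these results stop at the
first power of $\hbar$. Higher powers of the momentum transfer have been kept
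in special cases: when one particle is massless \cite{light}, in the leading
singularities of the box and triangle diagrams \cite{CG}, and for a wave
scattering from an infinitely heavy source \cite{CI}. The closest work to mine
is that of Holstein \cite{Hol}, who adapted the dispersive method of Feinberg
and Sucher \cite{FS} to gravity. He wrote the two graviton cut as an angular
integral and evaluated its leading terms at threshold.

Here I evaluate that integral exactly. This gives every inverse power of $r$
in the one loop potential, for any masses and energy. I then show that the
terms through $1/r^5$ are the same in every theory of gravity with the same
massless particles, while the $1/r^6$ term is not. To my knowledge the exact
spectral function, the $1/r^5$ term, the recoil part of the $1/r^4$ term and
the resulting energy levels are new. For particles much lighter than the Planck
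mass these are the dominant terms at their respective powers of $r$, because
at a fixed power of $r$ and a fixed mass ratio each further loop costs a
factor of order $Gm_1m_2/\hbar c$.

I set $\hbar=c=1$ and use the action
\begin{equation}
S=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi G}
+\frac12\sum_{i=1,2}\left(g^{\mu\nu}\partial_\mu\phi_i\partial_\nu\phi_i
-m_i^2\phi_i^2\right)+\ldots\right].
\label{action}
\end{equation}
The dots stand for all other local, generally covariant terms which are even
in each of $\phi_1$ and $\phi_2$. The cosmological constant is zero, and the
graviton is for now the only massless particle. I first drop the extra terms
and return to them once the result is in hand. With $s$ the squared center of
mass energy and $t=-{\bf q}^2$ the squared momentum transfer, define
\begin{equation}
M=m_1+m_2,\quad \mu=\frac{m_1m_2}{M},\quad \nu=\frac{\mu}{M},\quad
\sigma=\frac{s-m_1^2-m_2^2}{2m_1m_2},\quad m_w=\frac{m_1m_2}{\sqrt s}.
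\end{equation}
Threshold is at $\sigma=1$.

Subleading terms have no meaning until one says precisely what the potential
is. I use Todorov's definition \cite{Tod,CI}. The potential is the local,
energy dependent function for which the equation
\begin{equation}
\left[-\nabla^2+2m_wV(r)\right]\psi=m_w^2(\sigma^2-1)\,\psi
\label{wave}
\end{equation}
has the scattering amplitude ${\cal M}/8\pi\sqrt s$, order by order in $G$,
where ${\cal M}$ is the invariant amplitude of the field theory. Only on-shell
quantities enter, so $V$ is independent of the gauge and of the choice of
fields. At threshold this is the definition behind Eq.~(\ref{known}).

Let $V_n$ be the term of order $G^n$. The first Born approximation is
${\cal M}=-4m_1m_2\tilde V({\bf q})$, and one graviton exchange gives
\begin{equation}
{\cal M}_1=\frac{16\pi G}{-t}\left[m_1^2m_2^2(2\sigma^2-1)+m_1m_2\sigma t\right],
\qquad V_1=-\frac{Gm_1m_2(2\sigma^2-1)}{r}.
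\label{tree}
\end{equation}
I have left out of $V_1$ a delta function, which acts only in the S wave and
whose iterations do not depend on $t$. The second Born approximation for a
Coulomb potential, with a small screening mass $\lambda$, is \cite{Dal}
\begin{equation}
{\cal M}_{\rm it}=16\pi G^2m_1^3m_2^3\,
\frac{i\,(2\sigma^2-1)^2}{\sqrt{\sigma^2-1}}\,\frac{\ln(-t/\lambda^2)}{-t}.
\label{iter}
\end{equation}
This holds at all angles, so that no expansion in $t$ is needed to subtract it
from the one loop amplitude ${\cal M}_2$.

The only singularity of ${\cal M}_2-{\cal M}_{\rm it}$ near $t=0$ is the two
graviton cut. The one graviton pole is already contained in Eq.~(\ref{tree})
when $G$ and $m_i$ take their physical values. The real infrared divergence is
the tree amplitude times a factor which is analytic and vanishes at $t=0$
\cite{Wei}, so it has no singularity there. Write the discontinuity of
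${\cal M}_2-{\cal M}_{\rm it}$ across the cut as
$2i\times4\pi G^2m_1^2m_2^2\,W(t,\sigma)$. A dispersion relation in $t$
expresses the potential as a superposition of Yukawa terms,
\begin{equation}
V_2(r)=-\frac{G^2m_1m_2}{4\pi r}\int_0^{t_0}dt\;W(t,\sigma)\,e^{-r\sqrt t}
+\mbox{short range terms}.
\label{disp}
\end{equation}
Here $t_0$ is any fixed value below the nearest massive threshold. The short
range terms come from the part of the amplitude which is analytic for
$|t|<t_0$. They contain the ultraviolet divergences, but no inverse powers of
$r$. The problem is therefore to find $W$.

The cut is built from the tree amplitudes for $\phi_i\phi_i\to$ two gravitons.
It is convenient to introduce
\begin{equation}
u_i=\frac{t}{4m_i^2},\quad \tau_i^2=\frac{u_i}{1-u_i},\quad
\eta=\frac{t}{4m_1m_2},\quad Z=\sqrt{(1-u_1)(1-u_2)},
\end{equation}
and to abbreviate $a=\tau_1^2$, $b=\tau_2^2$. Note that
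$\tau_1\tau_2=\eta/Z$ and $(1+a)(1+b)=Z^{-2}$. In the center of mass frame of
the $t$ channel the gravitons move along $\pm{\bf n}$. For $0<t<4m_i^2$ the
scalars have the imaginary momenta $\pm im_i\sqrt{1-u_i}\;{\bf e}_i$, where
the unit vectors ${\bf e}_i$ satisfy
\begin{equation}
y\equiv{\bf e}_1\cdot{\bf e}_2=\frac{\sigma+\eta}{Z}.
\end{equation}
Let $x_i={\bf n}\cdot{\bf e}_i$ and $d_i=x_i^2+\tau_i^2$, and let $\varphi_i$
be the azimuth of ${\bf e}_i$ about ${\bf n}$. Up to phases which cancel in
the cut, the exact helicity amplitudes are \cite{CSS,BDV,Hol}
\begin{align}
A_i^{\pm\pm}&=8\pi Gm_i^2(1-u_i)\,\frac{(1+\tau_i^2)^2}{d_i},\nonumber\\
A_i^{\pm\mp}&=8\pi Gm_i^2(1-u_i)\,\frac{(1-x_i^2)^2}{d_i}\,e^{\pm4i\varphi_i}.
\label{compton}
\end{align}
By unitarity the discontinuity of ${\cal M}_2$ is $2i\rho$, with
\begin{equation}
\rho=\frac{1}{32\pi}\Big\langle\sum_{\rm helicities}A_1A_2^*\Big\rangle
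=4\pi G^2m_1^2m_2^2\,Z^2\Big\langle\frac{N}{d_1d_2}\Big\rangle .
\label{cut}
\end{equation}
The brackets denote the average over ${\bf n}$, and the factor for identical
gravitons is included. In terms of $X=x_1^2$, $Y=x_2^2$, $z=x_1x_2$ and
$\Sigma=(1-X)(1-Y)$, one has $\sqrt\Sigma\cos(\varphi_1-\varphi_2)=y-z$, so
that
\begin{align}
N&=Z^{-4}+\Sigma^2\cos4(\varphi_1-\varphi_2)\nonumber\\
&=Z^{-4}+8(y-z)^4-8(y-z)^2\Sigma+\Sigma^2 .
\label{num}
\end{align}
This is the integrand of Ref.~\cite{Hol}, before the approximations made
there. As in Ref.~\cite{FS}, I do the average for $|y|\le1$, where the
${\bf e}_i$ are real, and then continue in $\sigma$.

Using $z^2=XY$, the numerator becomes $N=N_e(X,Y)+zN_o(X,Y)$, where
\begin{align}
N_e={}&Z^{-4}+8y^4-8y^2+1+(8y^2-2)(X+Y)+X^2+Y^2\nonumber\\
&+(40y^2-4)XY+6XY(X+Y)+X^2Y^2,\nonumber\\
N_o={}&-16y\,(2y^2-1+X+Y+XY).
\end{align}
Polynomial division by $d_1=X+a$ and $d_2=Y+b$ then gives
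\begin{equation}
\frac{N}{d_1d_2}=\frac{N_e(-a,-b)+zN_o(-a,-b)}{d_1d_2}
+\frac{Q_1}{d_1}+\frac{Q_2}{d_2}+Q_0,
\label{divide}
\end{equation}
with
\begin{align}
Q_1&=8y^2-2-(40y^2-4)a+6a^2+(1-6a+a^2)(Y-b)-16y(1-a)z,\nonumber\\
Q_0&=40y^2-4+6(X+Y-a-b)+(X-a)(Y-b)-16yz.
\end{align}
$Q_2$ follows from $Q_1$ by $a\leftrightarrow b$ and $Y\to X$.

The first term of Eq.~(\ref{divide}) represents the box and the crossed box.
It involves the same two averages as in electrodynamics \cite{FS}. By partial
fractions,
\begin{gather}
\Big\langle\frac1{d_1d_2}\Big\rangle=\frac{K_-+K_+}{2\tau_1\tau_2},\qquad
\Big\langle\frac z{d_1d_2}\Big\rangle=\frac{K_--K_+}{2},\nonumber\\
K_\pm=\Big\langle\frac{1}{(\tau_1+ix_1)(\tau_2\pm ix_2)}\Big\rangle .
\label{Kdef}
\end{gather}
Combine the denominators with a Feynman parameter, and use
$\langle(\tau+i{\bf k}\cdot{\bf n})^{-2}\rangle=1/(\tau^2+{\bf k}^2)$. The
result is
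\begin{align}
K_\pm&=\int_0^1\frac{dv}{v^2(1+a)+(1-v)^2(1+b)+2v(1-v)(\tau_1\tau_2\pm y)}
\nonumber\\
&=Z\,f\big(\eta\pm(\sigma+\eta)\big),\qquad
f(\sigma)\equiv\frac{\arccos\sigma}{\sqrt{1-\sigma^2}} .
\end{align}
The function $f$ is analytic at $\sigma=1$, and equals
${\rm arccosh}\,\sigma/\sqrt{\sigma^2-1}$ for $\sigma>1$.

According to Eq.~(\ref{Kdef}), $K_\mp/2\tau_1\tau_2$ multiplies the value of
$N$ at $X=-a$, $Y=-b$, $z=\pm\tau_1\tau_2$. At these points $\Sigma=Z^{-2}$,
and $Z(y-z)$ equals $\sigma$ or $\sigma+2\eta$ respectively. From
Eq.~(\ref{num}), $N$ is $2Z^{-4}(2\sigma^2-1)^2$ at the first point, and the
same with $\sigma\to\sigma+2\eta$ at the second. Since
$f(-\sigma)=\pi/\sqrt{1-\sigma^2}-f(\sigma)$, the two boxes contribute
\begin{equation}
\frac{g(\sigma+2\eta)-g(\sigma)}{\eta}
+\frac{\pi(2\sigma^2-1)^2}{\eta\sqrt{1-\sigma^2}},\qquad
g(\sigma)\equiv(2\sigma^2-1)^2f(\sigma),
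\label{box}
\end{equation}
to $Z^2\langle N/d_1d_2\rangle$. Below threshold,
$i/\sqrt{\sigma^2-1}$ in Eq.~(\ref{iter}) becomes $1/\sqrt{1-\sigma^2}$, and
the discontinuity of $\ln(-t)/(-t)$ is $2\pi i/t$. The second term of
Eq.~(\ref{box}) is thus exactly the iteration, and it drops out of $W$.

For the other terms of Eq.~(\ref{divide}), average first over the azimuth
about ${\bf e}_1$. This replaces $x_2$ by $yx_1$, and $Y$ by
$\frac12(1-y^2)+\frac12(3y^2-1)X$. Hence
\begin{gather}
\Big\langle\frac1{d_1}\Big\rangle=I(a)\equiv\frac{\arctan(1/\sqrt a)}{\sqrt a},
\qquad\Big\langle\frac z{d_1}\Big\rangle=y\,[1-aI(a)],\nonumber\\
\Big\langle\frac Y{d_1}\Big\rangle=\frac{1-y^2}{2}I(a)
+\frac{3y^2-1}{2}[1-aI(a)],\nonumber\\
\langle X\rangle=\langle Y\rangle=\frac13,\qquad \langle z\rangle=\frac y3,
\qquad \langle XY\rangle=\frac{1+2y^2}{15}.
\end{gather}
Collecting terms, we arrive at the exact spectral function
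\begin{equation}
W(t,\sigma)=\frac{g(\sigma+2\eta)-g(\sigma)}{\eta}
+Z^2\Big[T(a,b)\,I(a)+T(b,a)\,I(b)+C(a,b)\Big],
\label{W}
\end{equation}
where
\begin{align}
T(a,b)={}&\frac32y^2(5-15a-5a^2-a^3)-\frac12(1+a)(3-6a-a^2)\nonumber\\
&-b(1-6a+a^2),\nonumber\\
C(a,b)={}&y^2\left[\frac{29}5+7(a+b)+\frac32(a^2+b^2)\right]\nonumber\\
&-\frac{14}{15}-\frac{10}3(a+b)-\frac12(a-b)^2 .
\label{TC}
\end{align}
Eqs.~(\ref{disp}), (\ref{W}) and (\ref{TC}) give the complete long range
potential at one loop. It is real, infrared finite, and analytic in the energy
at threshold.

To display the powers of $r$, expand $W=\sum_{k\ge-1}W_k(\sigma)\,t^{k/2}$.
This series converges for small $t$, so Watson's lemma applied to
Eq.~(\ref{disp}) gives the asymptotic expansion
\begin{equation}
V_2(r)\sim-\frac{G^2m_1m_2}{2\pi}\sum_{k\ge-1}
\frac{(k+1)!\;W_k(\sigma)}{r^{k+3}},
\label{series}
\end{equation}
in which the term with $W_k$ carries $\hbar^{k+1}$. For the first four terms
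we need
\begin{align}
Z^2T(a,b)&=\tfrac32(5\sigma^2-1)+15\sigma\eta-\tfrac32(15\sigma^2-2)u_1
+\tfrac12u_2+O(t^2),\nonumber\\
Z^2C(a,b)&=\tfrac{29}5\sigma^2-\tfrac{14}{15}+\tfrac{58}5\sigma\eta
+\left(7\sigma^2-\tfrac{12}5\right)(u_1+u_2)+O(t^2),\nonumber\\
I(a)&=\frac{\pi m_1}{\sqrt t}\left(1-\frac{u_1}2\right)-1+\frac{u_1}3
+O(t^{3/2}),
\end{align}
while the first term of Eq.~(\ref{W}) is $2g'+2\eta g''+O(t^2)$. With
$\eta=\nu t/4\mu^2$ and $u_1+u_2=(1-2\nu)t/4\mu^2$, these yield
\begin{align}
W_{-1}&=\frac{3\pi}{2}M(5\sigma^2-1),\nonumber\\
W_0&=2g'(\sigma)-\frac{46}5\sigma^2+\frac{31}{15},\nonumber\\
W_1&=\frac{\pi M}{16\mu^2}\left[2+\nu\,(9+60\sigma-105\sigma^2)\right],
\nonumber\\
W_2&=\frac1{\mu^2}\left[\frac85(1-2\nu)(5\sigma^2-1)
+\nu\left(\frac12g''(\sigma)-\frac{23}5\sigma\right)\right].
\label{Wk}
\end{align}
Near threshold $f=1-\frac13(\sigma-1)+\frac2{15}(\sigma-1)^2+\ldots$, which
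gives $g'(1)=23/3$ and $g''(1)=524/15$. With $\hbar$ and $c$ restored, the
potential at threshold through order $G^2$ is
\begin{align}
V(r)=-\frac{Gm_1m_2}{r}\bigg[1&+3\,\frac{GM}{rc^2}
+\frac{41}{10\pi}\,\frac{G\hbar}{r^2c^3}
+\frac{1-18\nu}{8}\,\frac{GM\hbar^2}{\mu^2r^3c^4}\nonumber\\
&+\frac{96+\nu}{5\pi}\,\frac{G\hbar^3}{\mu^2r^4c^5}+O(G/r^5)\bigg].
\label{result}
\end{align}
The $\hbar^3$ term is always attractive. The $\hbar^2$ term is attractive for
a test particle, but recoil makes it repulsive when $\nu>1/18$, that is, when
the heavier mass is less than $8+3\sqrt7\approx16$ times the lighter one.

There are three checks on this calculation. First, $W_{-1}$ and $W_0$
reproduce Eq.~(\ref{known}). Moreover, $f'=(1-\sigma f)/(\sigma^2-1)$ gives
\begin{equation}
W_0=\frac{2\sigma(2\sigma^2-1)(6\sigma^2-7)\,{\rm arccosh}\,\sigma}
{(\sigma^2-1)^{3/2}}-\frac{18\sigma^4-49\sigma^2+1}{15(\sigma^2-1)},
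\end{equation}
which is the known energy dependence of the leading quantum term \cite{eik}.

Second, for $m_1\to\infty$ at fixed $Gm_1$, Eq.~(\ref{wave}) must become the
Klein-Gordon equation in the Schwarzschild metric, as in Ref.~\cite{CI}. Use
isotropic coordinates, and put $h=Gm_1/2r$ and $\psi=\sqrt{1-h^2}\,\phi_2$.
For a wave of energy $m_2\sigma$ that equation has the form of
Eq.~(\ref{wave}), with
\begin{align}
2m_2V&=m_2^2\left[\sigma^2-1-\sigma^2\frac{(1+h)^6}{(1-h)^2}+(1+h)^4\right]
+\frac{\nabla^2\sqrt{1-h^2}}{\sqrt{1-h^2}}\nonumber\\
&=-4m_2^2(2\sigma^2-1)h-6m_2^2(5\sigma^2-1)h^2-\frac{h^2}{r^2}+O(G^3).
\end{align}
These three terms agree with $V_1$, $W_{-1}$ and $W_1$ at $\nu=0$.

The third check tests the new terms at every mass ratio. On the curve $y=1$ we
have $x_1=x_2$, and Eq.~(\ref{cut}) is an elementary integral which can be done
without Eq.~(\ref{divide}). Removing the iteration, one finds
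\begin{align}
W\big|_{y=1}&=Z^2\int_0^1dx\,\frac{Z^{-4}+(1-x^2)^4}{(x^2+a)(x^2+b)}
-\frac{\pi(2\sigma^2-1)^2}{\eta\sqrt{1-\sigma^2}}\nonumber\\
&=\frac{6\pi M}{\sqrt t}+\frac{41}5-\frac{\pi M(7+9\nu)}{4\mu^2}\sqrt t
-\frac{1-2\nu}{30\mu^2}\,t+O(t^{3/2}).
\end{align}
On this curve $\sigma=Z-\eta=1-t/8\mu^2+O(t^2)$. The last two coefficients
must therefore equal $W_1-W_{-1}'/8\mu^2$ and $W_2-W_0'/8\mu^2$ at $\sigma=1$.
Eq.~(\ref{Wk}) has $W_{-1}'(1)=15\pi M$ and $W_0'(1)=772/15$, and both
relations hold.

Let us now restore the terms omitted from Eq.~(\ref{action}). They can affect
the cut only through a change $\delta A_i$ in the amplitudes of
Eq.~(\ref{compton}), and this change is limited by a low energy theorem of the
kind found by Gross and Jackiw \cite{GJ}. The residues of the poles of
$\delta A_i$ are products of on-shell three point amplitudes. The amplitude for
two scalars and a graviton is unique, and its strength is fixed by $G$. The
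three graviton amplitude is modified only by terms cubic in the Riemann
tensor. In spinor notation, with graviton momenta $k_1,k_2$ and scalar momentum
$p$, these terms add a multiple of $[12]^4(p\cdot k_1)(p\cdot k_2)/t$ to the
equal helicity amplitude \cite{R3}. What remains of $\delta A_i$ has no poles.
The helicities then force it to be $[12]^4$ or $\langle1|p|2]^4$, or a
conjugate of these, times a polynomial in the invariants. In the present
variables,
\begin{gather}
\big|[12]\big|^4=t^2,\qquad
\big|\langle1|p|2]\big|^4=t^2m_i^4(1-u_i)^2(1-x_i^2)^2,\nonumber\\
4(p\cdot k_1)(p\cdot k_2)/t=m_i^2(1-u_i)\,d_i .
\end{gather}
In every case $\delta A_i$ is of order $t^2$ and has no angular denominator.
Its interference with Eq.~(\ref{compton}) is $t^2$ times the average of a
polynomial divided by a single $d_j$. Such an average is $O(t^{-1/2})$. The
product $\delta A_1\delta A_2^*$ is of order $t^4$. Therefore
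\begin{equation}
\delta W=O(t^{3/2}),\qquad \delta V_2=O(1/r^6),
\end{equation}
and all four coefficients in Eq.~(\ref{Wk}) are independent of the unknown
couplings.

This is as far as such independence extends. The tidal operator
$\phi_1^2R_{\mu\nu\alpha\beta}R^{\mu\nu\alpha\beta}$ adds $\gamma t^2$ to
$A_1^{\pm\pm}$, with $\gamma$ a free parameter. At leading order
Eq.~(\ref{cut}) gives $\delta\rho=\frac\pi2G\gamma m_2^3t^{3/2}$, and hence
$\delta V_2=-3G\gamma m_2^2/(2\pi m_1r^6)$, which is the familiar falloff for
a polarizable body \cite{Hol}. The higher terms of Eq.~(\ref{series}) are
those of the minimal theory, and tidal terms must be added to them.

Other massless particles are easily included if they couple to the scalars
only through gravity. A loop of photons or of massless two-component fermions
has a traceless stress tensor, so that it contributes to the $t$ channel only
with spin two. Its spectral function is then proportional to $Z^2(3y^2-1)$.
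The normalization is fixed by the known shift of the coefficient $41/10\pi$ by
$\zeta/45\pi$, where $\zeta=12N_1+3N_{1/2}$ counts the fields of each spin
\cite{DL}. Thus
\begin{equation}
\delta W=\frac{\zeta}{45}\left[3(\sigma+\eta)^2-Z^2\right].
\end{equation}
In Eq.~(\ref{result}) this leaves the $\hbar^2$ term unchanged, and adds
$\zeta(1+4\nu)/60\pi$ to $(96+\nu)/5\pi$. I take $\zeta=0$ in what follows.

A potential is not itself an observable, so it is worthwhile to work out a
physical consequence. The two particles form bound states like those of
hydrogen, with coupling $\alpha=Gm_1m_2$. The leading quantum term shifts the
levels at order $\alpha^5$, and we can now go one order further. I use the
standard power counting for nonrelativistic bound states \cite{NR}, in which
$1/r\sim\mu\alpha$ and $1-\sigma^2\sim\alpha^2$.

Once the iterations have been removed, gravitons with momenta of order $1/r$
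generate terms $G^n(1-\sigma^2)^j/r^k$ with $j\ge0$. Such a term carries
$\hbar^{k-n}$, so the existence of a classical limit requires $k\ge n$. It
contributes to the energy at order $\alpha^{n+k+2j}$. Gravitons with energy
$\omega\sim\mu\alpha^2$ couple to the quadrupole moment
$Q\sim1/\mu\alpha^2$. They shift the levels by
$GQ^2\omega^5\sim\mu\nu\alpha^7$, up to a logarithm. Through order $\alpha^6$,
then, the only long range term missing from $V_1+V_2$ is
\begin{equation}
V_3=-c_3\,\mu\,(GM/r)^3 .
\end{equation}
It contains no $\hbar$, so $c_3$ may be taken from classical relativity.

A short range force contributes in the partial wave $l$ at order
$\alpha^{2l+3}$ times its strength, and can be ignored for $l\ge2$. It can
also be ignored for $l=1$, provided that the action has no P wave contact
interaction larger than the order $G^2$ one induced by the loop. [The contact
term in Eq.~(\ref{tree}) is pure S wave.] I do not consider S states, which
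depend on an unknown contact term.

With the $1/r$ and $1/r^2$ terms alone, Eq.~(\ref{wave}) is a Coulomb problem
with a shifted angular momentum. For principal quantum number $n$ and
$L=l+\frac12$, its eigenvalue condition is
\begin{gather}
\frac{\alpha(2\sigma^2-1)}{\sqrt{1-\sigma^2}}=n-\delta,\nonumber\\
\delta=L-\left[L^2-\frac{3\alpha^2M}{2\sqrt s}(5\sigma^2-1)\right]^{1/2}
=\frac{3\alpha^2}{L}+\alpha^4\left[\frac{9}{2L^3}
-\frac{3(5-2\nu)}{4n^2L}\right]+\ldots
\end{gather}
In terms of $\epsilon=\alpha^2/(n-\delta)^2$, the solution is
$1-\sigma^2=\epsilon-4\epsilon^2+20\epsilon^3+\ldots$. Since
$s=M^2[1+2\nu(\sigma-1)]$, the energy $E=\sqrt s-M$ is
\begin{equation}
\frac E\mu=-\frac\epsilon2+\frac{15-\nu}{8}\epsilon^2
-\frac{145-15\nu+\nu^2}{16}\epsilon^3+\ldots
\end{equation}
The $1/r^3$ and $1/r^4$ terms first enter at order $\alpha^5$ or $\alpha^6$,
and corrections to their effects are of relative order $\alpha^2$. They may be
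added in first order perturbation theory, using the hydrogen expectation values
\begin{equation}
\langle r^{-3}\rangle=\frac{(\mu\alpha)^3}{n^3L\,l(l+1)},\qquad
\langle r^{-4}\rangle=\frac{(\mu\alpha)^4\,[3n^2-l(l+1)]}
{2n^5L\,l(l+1)(L^2-1)} .
\end{equation}
The sum is
\begin{align}
\frac{E_{nl}}{\mu}={}&-\frac{\alpha^2}{2n^2}
+\alpha^4\left[\frac{15-\nu}{8n^4}-\frac{3}{n^3L}\right]
-\frac{41}{10\pi}\,\frac{\nu\,\alpha^5}{n^3L\,l(l+1)}\nonumber\\
&-\alpha^6\bigg[\frac{9}{2n^3L^3}+\frac{c_3}{n^3L\,l(l+1)}+\frac{27}{2n^4L^2}
-\frac{3(35-4\nu)}{4n^5L}\nonumber\\
&\qquad\quad+\frac{145-15\nu+\nu^2}{16n^6}
+\frac{(1-18\nu)\,[3n^2-l(l+1)]}{16n^5L\,l(l+1)(L^2-1)}\bigg],
\label{levels}
\end{align}
with an error of order $\alpha^7\ln\alpha$.

When $n$, $L$ and $\alpha$ are scaled up together, this must reduce to the
classical energy as a function of the action variables. At second
post-Newtonian order that function is \cite{DS}
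\begin{align}
\frac{E_{\rm cl}}{\mu}=-\frac{\alpha^2}{2n^2}\bigg[1
&+\alpha^2\left(\frac6{nL}-\frac{15-\nu}{4n^2}\right)
+\alpha^4\bigg(\frac{5(7-2\nu)}{2nL^3}+\frac{27}{n^2L^2}\nonumber\\
&-\frac{3(35-4\nu)}{2n^3L}+\frac{145-15\nu+\nu^2}{8n^4}\bigg)\bigg].
\end{align}
The terms in $\alpha^6/n^3L^3$ require $\frac92+c_3=\frac54(7-2\nu)$, or
\begin{equation}
c_3=\frac{17-10\nu}{4}.
\end{equation}
The other five post-Newtonian coefficients agree with no further freedom. With
this value of $c_3$, Eq.~(\ref{levels}) contains only $G$ and the two masses.
Its last term vanishes in the classical limit, and the part of it proportional
to $\nu$ also vanishes in a fixed background. That part could not have been
found from either limit.

I have treated only spinless particles, and have not calculated the quantum
terms of order $G^3$, which are needed for the levels at order $\alpha^7$. The
new effects, like the leading one, lie far below the reach of experiment.
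Their interest is that they complete the one loop prediction of quantum gravity
for the long range force between two spinless masses. That prediction is an
elementary spectral function, and it determines the order $G^2$ potential
through $1/r^5$ whatever the theory may be at short distances.

\end{document}
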